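# Mixed Traffic with Any Number of Populations: Nonlocal-to-Local Limit and Global Existence for Large Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a macroscopic traffic model with any number of local classes, each with its own jam density, which may coexist with nonlocal classes. We prove that it has a global entropy solution for initial data of arbitrary size, obtained as a strong nonlocal-to-local limit. The result covers the Greenshields speed laws, for which the system has no Riemann invariants when there are three or more classes. Compactness follows from counting the vehicles met by fictitious drivers. The same idea gives the compactness of bounded vanishing viscosity approximations for an open set of $n\times n$ systems.

**MSC 2020:** 35L65, 76A30, 35R09.

## 1 Introduction

Vehicles that obey the same speed limit may react to traffic in different ways, since their size and degree of automation affect their headway. Each class then has its own jam density $R_j$, and the Greenshields law leads to

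$$\partial_t r^j+\partial_x\left(r^j\,V\Big(1-\frac{r^1+\dots+r^n}{R_j}\Big)\right)=0,\qquad j=1,\dots,n. \tag{1.1}$$

For $n=2$ these are the speed laws used by Fan and Work [16] in the phase where all vehicles move. The other standard multiclass LWR model [2, 24] assigns the classes different maximal speeds and a common jam density.

Colombo, Garavello and Nocita [11] prove the well-posedness of a model in which $k$ nonlocal classes coexist with one local class. They point out two difficulties. First, the local density has to be scalar, because no suitable theory of systems is available. Second, it is unknown whether letting the kernel tend to a Dirac delta produces solutions to LWR systems with two or more populations.

We address the existence questions behind both difficulties for the system

$$\begin{cases}\partial_t\rho^i+\partial_x\big(\rho^i\,v^i_{NL}(u*\eta^i)\big)=0 & i=1,\dots,k,\\ \partial_t r^j+\partial_x\big(r^j\,(V-c_j\,p(u))\big)=0 & j=1,\dots,n,\end{cases}\qquad u=\sum_i\rho^i+\sum_j r^j. \tag{1.2}$$

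It reduces to (1.1) for $k=0$, $p(s)=s$ and $c_j=V/R_j$. We approximate it by letting the local drivers look a short distance $\varepsilon$ ahead:

$$\begin{cases}\partial_t\rho^i+\partial_x\big(\rho^i\,v^i_{NL}(u*\eta^i)\big)=0,\\ \partial_t r^j+\partial_x\big(r^j\,(V-c_j\,p(A_\varepsilon u))\big)=0,\end{cases}\qquad A_\varepsilon f(x)=\int_0^\infty \zeta(y)\,f(x+\varepsilon y)\,dy. \tag{1.3}$$

We prove that, as $\varepsilon\to0$, solutions to (1.3) converge strongly along subsequences to entropy solutions to (1.2). There is no restriction on $n$, on the differences between the $c_j$, or on the size or variation of the data. Vacuum is allowed.

For scalar equations the nonlocal-to-local limit is well studied, see [6, 7, 10, 12]. For systems, the published results known to us concern equations coupled through source terms [9], or $2\times2$ systems in which one velocity transports both unknowns [1, 20]. In (1.3) the classes overtake each other, as in the nonlocal model of [8].

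For local systems, the general existence theory requires small total variation [4, 17]. Compensated compactness [14] removes this requirement, but it uses large families of entropies. These are available for $2\times2$ systems and for systems with a full set of Riemann invariants, see [18, 22]. System (1.1) has no Riemann invariants when $n\ge3$. For multiclass traffic, measure valued solutions are studied in [3], and the two-class model of [16] is treated there by wave front tracking.

The proof combines two classical tools of traffic engineering, the moving observer [23] and cumulative vehicle counts [21]. Take $k=0$ and consider a fictitious vehicle with speed $V-\mu\,p(u)$. It meets class $j$ at the signed rate $(c_j-\mu)\,p(u)\,r^j$. Dividing by $c_j-\mu$ and summing gives $u\,p(u)$, which depends only on the total density.

The number of encounters is an increment of the cumulative counts, so it is stable under weak convergence. When $1/p$ is convex, this gives one linear inequality on the weak limit of the flux for each characteristic field. A positive combination of these inequalities reverses Jensen's inequality for $s\mapsto s\,p(s)$, and this rules out oscillations.

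The *a priori* estimates adapt known ideas: the logarithmic entropy of [2], its dissipation in nonlocal models [7, 10], and an interaction functional of Bony's type [5].

The result has the following limits.

- It does not cover the speed laws $V_j(1-u)$ of [2], for which the key inequality (3.14) has the opposite sign. The well-posedness problem for that model, recalled in [11], is not settled here.
- All the classes $r^j$ share the same kernel in (1.3).
- The speed laws are not truncated at zero, so a class has negative speed wherever $u$ exceeds its jam density.
- We prove neither boundedness nor uniqueness of the limit. For general systems, one entropy inequality does not ensure uniqueness [19].

Section 2 states the results and Section 3 contains the proofs.

## 2 Main Results

Fix $k\ge0$, $n\ge1$, $V\in\mathbb R$ and $0<c_1<\dots<c_n$. We write $B=\sum_i\rho^i$ and $\Sigma r=\sum_j r^j$, so that $u=B+\Sigma r$. The assumptions are the following.

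**(vNL)** $v_{NL}^i,\eta^i\in W^{2,\infty}(\mathbb R)$ for $i=1,\dots,k$.

**(p)** $p\in C^2([0,\infty[)$ satisfies $p(0)\ge0$, $p'>0$ and $(s\,p(s))''>0$. The function $1/p$ is convex on $]0,\infty[$, and $s\,p'(s)/p(s)$ has a finite positive limit as $s\to\infty$.

**(ζ)** One of the following holds:

- (a) $\zeta(y)=e^{-y}$.
- (b) $p$ is affine, and $\zeta$ is Lipschitz and nonincreasing on $[0,\infty[$, vanishes on $[1,\infty[$ and has integral $1$.

**(D)** The initial data are nonnegative, with $\rho^i_o\in(W^{1,1}\cap W^{1,\infty})(\mathbb R)$, $r_o^j\in L^\infty(\mathbb R)$ and $\int(1+|x|)\,r_o^j\,dx<\infty$.

Condition (p) holds for $p(s)=p_o+s$ with $p_o\ge0$, and for $p(s)=(1+s)^\gamma-1$ with $\gamma>0$. Define

$$H(s)=\int_0^s\sigma\,p'(\sigma)\,d\sigma,\qquad \mathcal E(r)=\sum_j\frac{r^j\log r^j}{c_j},$$

$$\mathcal Q=V\mathcal E(r)-p(u)\sum_j r^j\log r^j-H(u)+B\,p(u).$$

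The entropy $\mathcal E$ is strictly convex.

**Definition 2.1.** An *entropy solution* to (1.2) with datum $(\rho_o,r_o)$ is a pair $(\rho,r)$ with nonnegative components that has the following properties.

1. For every $T>0$, we have $\rho\in L^\infty(0,T;W^{1,1}\cap W^{1,\infty})$, $r\in L^\infty(0,T;L^1)$ and $u^2p(u)\in L^1([0,T]\times\mathbb R)$.
2. The Cauchy problem for (1.2) holds in the sense of distributions.
3. For all nonnegative $\varphi\in C^1_c([0,\infty[\,\times\mathbb R)$,

$$\iint\big(\mathcal E(r)\,\partial_t\varphi+\mathcal Q\,\partial_x\varphi+p(u)\,\partial_xB\,\varphi\big)\,dx\,dt+\int\mathcal E(r_o)\,\varphi(0,x)\,dx\ge0. \tag{2.1}$$

For $k=0$, (2.1) is the usual entropy inequality. We first record that the approximate problem is globally solvable.

**Proposition 2.2.** *Let (vNL), (p), (ζ) and (D) hold. For each $\varepsilon\in\,]0,1]$, problem (1.3) has a unique nonnegative solution $(\rho_\varepsilon,r_\varepsilon)\in C^0([0,\infty[\,;L^1)$ that is bounded on bounded time intervals. The mass of each class is conserved. For each $T>0$, $\rho_\varepsilon$ is bounded in $L^\infty(0,T;W^{1,1}\cap W^{1,\infty})$ uniformly in $\varepsilon$.*

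The main result is the following.

**Theorem 2.3.** *Let (vNL), (p), (ζ) and (D) hold. Every sequence $\varepsilon\to0$ has a subsequence for which there is a pair $(\rho,r)$ with these properties.*

**(L1)** *For every $T>0$, $(\rho_\varepsilon,r_\varepsilon)\to(\rho,r)$ in $L^1([0,T]\times\mathbb R)$.*

**(L2)** *$(\rho,r)$ is an entropy solution to (1.2) with datum $(\rho_o,r_o)$.*

**(L3)** *For a.e. $t$, each class has its initial mass. For every $T>0$, the functions $|x|\,r^j$ and $r^j\log r^j$ belong to $L^\infty(0,T;L^1)$.*

The proof is in § 3.2. Choosing $k=0$ and $p(s)=s$ gives the following.

**Corollary 2.4.** *For every $n$, every $V>0$, all distinct $R_1,\dots,R_n>0$ and every bounded, nonnegative, compactly supported datum, system (1.1) has a global entropy solution. It belongs to $L^3([0,T]\times\mathbb R)$ for all $T$.*

The next result shows that the theory of systems with Riemann invariants does not apply to (1.1).

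**Proposition 2.5.** *Let $k=0$ and let (p) hold. At a state with all $r^j>0$, system (1.2) is strictly hyperbolic. If $n\ge3$ and $(1/p)''(u)\ne0$, then no field of left eigenvectors is a gradient near that state.*

The compactness mechanism is not specific to traffic. Let $\mathcal K\subset\mathbb R^n$ be compact and convex, and let $F\in C^0(\mathcal K;\mathbb R^n)$. Call a linear form $\ell$ *supporting at* $a\in\mathcal K$ if

$$U\in\mathcal K\ \text{ and }\ \ell U=\ell a\quad\Longrightarrow\quad \ell F(U)\le \ell F(a).$$

**Theorem 2.6.** *Suppose there is a linear form $\ell_o$ such that $\ell_oF$ is strictly convex on $\mathcal K$. Suppose also that, for every $a\in\mathcal K$, $\ell_o$ is a nonnegative combination of forms supporting at $a$. Then every sequence of classical solutions $U_\varepsilon:\,]0,T[\,\times\mathbb R\to\mathcal K$ to*

$$\partial_tU+\partial_xF(U)=\varepsilon\,\partial^2_{xx}U,\qquad\varepsilon\to0,$$

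*has a subsequence converging in $L^1_{loc}$ to a weak solution to $\partial_tU+\partial_xF(U)=0$.*

No entropy is needed here, but the $L^\infty$ bound is an assumption.

**Example 2.7.** Let $F\in C^2$, and let $DF(0)$ have distinct real eigenvalues with left eigenvectors $\ell_1,\dots,\ell_n$. Assume that:

- $D^2(\ell_jF)(0)$ is negative definite on $\ker\ell_j$ for each $j$;
- $D^2(\ell_oF)(0)$ is positive definite, where $\ell_o=\sum_j\ell_j$.

Then Theorem 2.6 applies on a small ball $\mathcal K$ centered at $0$. Indeed, by Taylor's formula the left eigenvectors of $DF(a)$ close to the $\ell_j$ are supporting at $a$, and $\ell_o$ has positive coordinates in this basis.

These conditions are open in $C^2$. They hold for $F_j(U)=\lambda_jU_j+U_j^2-\delta\sum_{l\ne j}U_l^2$ with distinct $\lambda_j$ and $0<(n-1)\,\delta<1$.

## 3 Analytical Proofs

The change of variable $x\mapsto x-Vt$ preserves the assumptions, so we take $V=0$. In case (b) we rescale the $c_j$ so that $p'=1$.

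Fix $T>0$ and let $M$ be the total mass. Constants $C$ may depend on $T$, the data and the model, but not on $\varepsilon\in\,]0,1]$. Constants $C_\delta$ also depend on $\delta$. Unless stated otherwise, double integrals are over $[0,T]\times\mathbb R$.

Let $\gamma$ be the limit in (p). Then $p(s)\to\infty$, and $H(s)/(s\,p(s))\to\gamma/(1+\gamma)$ by l'Hôpital's rule. Hence, for some $\beta>0$ and all $s\ge0$,

$$p\le C(1+s)\,p',\qquad H\le s\,p,\qquad s\,p+s^2p'\le C(1+H),\qquad p\le C(1+s)^\beta. \tag{3.1}$$

Set $\zeta_\varepsilon(y)=\varepsilon^{-1}\zeta(y/\varepsilon)$ and $\pi_\varepsilon=-\zeta_\varepsilon'\ge0$ for $y>0$. Then $\int_0^\infty\pi_\varepsilon=\zeta(0)/\varepsilon$ and

$$\partial_xA_\varepsilon f(x)=\int_0^\infty\pi_\varepsilon(y)\,\big(f(x+y)-f(x)\big)\,dy. \tag{3.2}$$

The first lemma collects the properties of $A_\varepsilon$ that we use. It is the only place where cases (a) and (b) are treated separately.

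**Lemma 3.1.** *Let $0\le u\in(L^1\cap L^\infty)(\mathbb R)$ with $\int u\le M$, and set $w=A_\varepsilon u$. There are $D,\mathcal H\in L^1(\mathbb R)$, with $D\ge0$ and $\mathcal H\ge H(w)$, such that:*

**(A1)** $u\,\partial_xp(w)=\partial_x\mathcal H-D$.

**(A2)** $\displaystyle\int p'(w)\,(u-w)^2+\int\big(\mathcal H-H(w)\big)\le C\varepsilon\int D$.

**(A3)** $\displaystyle\int p(w)\,(u^2+w^2)\le C\Big(1+\int u\,H(w)+\int D\Big)$.

**(A4)** *For all $\delta>0$ and all $x$, we have $I\le\delta\,(1+w\,p(w))+C_\delta\,d$, where*

$$I(x)=\int_0^\infty\zeta_\varepsilon(y)\,u(x+y)\,\big|p(w(x+y))-p(w(x))\big|\,dy,\qquad d(x)=\int_0^\infty e^{-y/\varepsilon}D(x+y)\,dy.$$

**Proof.** *Case (a).* Here $\varepsilon\,\partial_xw=w-u$. Thus (A1) and (A2) hold with

$$\mathcal H=H(w),\qquad D=\varepsilon\,p'(w)\,(\partial_xw)^2=\varepsilon^{-1}p'(w)\,(u-w)^2.$$

For (A4), note that $\int_z^\infty\zeta_\varepsilon(y)\,u(x+y)\,dy=e^{-z/\varepsilon}w(x+z)$. Fubini's theorem gives

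$$I(x)\le\tilde I(x):=\int_0^\infty e^{-z/\varepsilon}\,|\partial_xH(w)|(x+z)\,dz.$$

Integration by parts gives $A_\varepsilon H(w)\le H(w)+\tilde I$. By (3.1), $|\partial_xH(w)|^2\le C\,(1+H(w))\,D/\varepsilon$. The Cauchy–Schwarz inequality then yields

$$\tilde I^2\le C\,\big(1+A_\varepsilon H(w)\big)\,d\le C\,\big(1+H(w)+\tilde I\big)\,d,$$

and (A4) follows from Young's inequality.

*Case (b).* Write $\Delta_yu=u(\cdot+y)-u$. By (3.2), (A1) holds with

$$\mathcal H=\tfrac12A_\varepsilon(u^2)\ge\tfrac12w^2=H(w),\qquad D=\tfrac12\int_0^\infty\pi_\varepsilon(y)\,(\Delta_yu)^2\,dy.$$

The function $m(\xi)=\int_0^1\pi_1(y)\,(1-\cos\xi y)\,dy$ is continuous and positive for $\xi\neq0$. It is of exact order $\xi^2$ at $0$ and tends to $\zeta(0)>0$ at infinity. So $m(\xi)\ge C^{-1}\min\{1,\xi^2\}$. Plancherel's theorem gives, for $0\le y\le\varepsilon$,

$$\int(\Delta_yu)^2\,dx\le C\int m(\varepsilon\xi)\,|\hat u(\xi)|^2\,d\xi=C\varepsilon\int D.$$

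Both $(u-w)^2$ and $2(\mathcal H-H(w))$ are bounded by $\int\zeta_\varepsilon(y)\,(\Delta_yu)^2\,dy$, which proves (A2).

By (3.2), $\varepsilon\,(\partial_xw)^2\le2\,\zeta(0)\,D$. Hence $|w(x+y)-w(x)|\le C\sqrt{d(x)}$ for $0\le y\le\varepsilon$. Therefore $I\le Cw\sqrt d$, which gives (A4).

*Proof of (A3).* In both cases $w\le\zeta(0)M/\varepsilon$. By (3.1) and (A2),

$$\int p(w)\,(u-w)^2\le C\int D.$$

Using (3.1) again,

$$\int w^2p(w)\le C+C\int w\,H(w)\le C+C\int u\,H(w)+C\int|u-w|\,w\,p(w).$$

The last term is at most $\frac12\int w^2p(w)+C\int p(w)(u-w)^2$. Since $u^2\le2w^2+2(u-w)^2$, (A3) follows. $\square$

### 3.1 The Nonlocal Problem

**Proof of Proposition 2.2.** Consider the $(k+n)$-tuples $v$ of continuous velocity fields on $[0,\tau]\times\mathbb R$ with $|v|,|\partial_xv|\le L$. They form a complete metric space in the sup norm.

Transport the data along these fields. If $L\tau\le\log2$, the resulting densities are nonnegative, keep their masses and at most double their sup norms. Inserting them in the speed laws of (1.3) gives a new tuple. It lies in the same space when $L$ is large in terms of $\varepsilon$, $M$ and the sup norm of the data.

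The flows of two tuples $v,\tilde v$ differ by at most $2\tau\|v-\tilde v\|_\infty$. Hence the primitives in $x$ of the corresponding densities differ by $O(\tau)\,\|v-\tilde v\|_\infty$, both in $L^1$ and in $L^\infty$. After integration by parts, the first bound controls the convolutions with $\eta^i$ and the second controls $A_\varepsilon$. The map is therefore a contraction for small $\tau$. This gives local existence and uniqueness.

The fields $v^i_{NL}(u*\eta^i)$ are bounded in $W^{2,\infty}(\mathbb R)$ in terms of $M$ alone. The characteristic formula gives the stated bounds on $\rho_\varepsilon$.

Finally, let $w=A_\varepsilon u$. Then $w\le\zeta(0)M/\varepsilon$, and $\partial_xw\le M\|\pi_\varepsilon\|_\infty$ by (3.2). Along its characteristics, $r^j$ grows at the rate $c_j\,p'(w)\,\partial_xw$, which is thus bounded above for fixed $\varepsilon$. So the solution is global. $\square$

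We apply Lemma 3.1 to $u_\varepsilon(t,\cdot)$ at each time, and drop the index $\varepsilon$ when no confusion can arise. The velocities are Lipschitz in $x$, so the chain rule applies to $r^j\log r^j$. With (A1), it gives

$$\partial_t\mathcal E(r)-\partial_x\Big(p(w)\sum_jr^j\log r^j+\mathcal H-B\,p(w)\Big)=-D+p(w)\,\partial_xB. \tag{3.3}$$

**Lemma 3.2 (A priori estimates).** *The following quantities are bounded uniformly in $\varepsilon$:*

$$Z=\iint p(w)\,(u^2+w^2),\qquad Y=\sup_{t\le T}\sum_j\int\big(|x|\,r^j+|r^j\log r^j|\big)\,dx+\iint D.$$

**Proof.** For all $s\ge0$,

$$-s\log s\le|x|\,s+e^{-|x|/2}. \tag{3.4}$$

For fixed $\varepsilon$, the densities and velocities are bounded. So $Y$ and $Z$ are finite and the integrations by parts below are legitimate.

We first claim that, for every $\delta>0$,

$$\iint p(w)\,\big(u+B\,w+|\partial_xB|\big)\le\delta Z+C_\delta. \tag{3.5}$$

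Let $L\ge1$. The set $\{w\le L\}$ contributes at most $C\,L\,p(L)$. On $\{w>L\}$, the bracket is at most $C(u^2+w^2)/L$. This proves (3.5).

Next, $\frac{d}{dt}\int|x|\,r^j\le c_j\int p(w)\,r^j$. Combining this with the integral of (3.3), and with (3.4) and (3.5), gives

$$Y\le C\delta Z+C_\delta. \tag{3.6}$$

Introduce the cumulative counts $N^j(t,x)=\int_{-\infty}^xr^j(t,y)\,dy$. They satisfy $0\le N^j\le M$ and $\partial_tN^j=c_j\,p(w)\,r^j$. Hence

$$\frac{d}{dt}\int N^jr^l=(c_j-c_l)\int p(w)\,r^jr^l,$$

so that $\iint p(w)\,r^jr^l\le C$ for $j\ne l$. The elementary inequality $ab\,|\log(a/b)|\le\delta\,(a+b)^2+C_\delta\,ab$ now gives

$$\iint p(w)\,r^jr^l\,\big|\log(r^l/r^j)\big|\le\delta Z+C_\delta,\qquad j\neq l. \tag{3.7}$$

Let $N=\sum_jN^j/c_j$. From (3.3),

$$\begin{aligned}\frac{d}{dt}\int N\,\mathcal E(r)={}&\sum_{j<l}\Big(\frac1{c_l}-\frac1{c_j}\Big)\int p(w)\,r^jr^l\log\frac{r^l}{r^j}\\&-\int\big(\mathcal H-B\,p(w)\big)\,\partial_xN+\int N\,\big(p(w)\,\partial_xB-D\big).\end{aligned}$$

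Here $ND\ge0$, $\mathcal H\ge H(w)$ and $(u-B)/c_n\le\partial_xN\le u/c_1$. Also $B\,H(w)\le B\,w\,p(w)$. Integrating in time and using (3.5)–(3.7), we obtain

$$\iint u\,H(w)\le C\delta Z+C_\delta.$$

By (A3) and (3.6), $Z\le C\delta Z+C_\delta$. A small $\delta$ bounds $Z$, and then (3.6) bounds $Y$. $\square$

### 3.2 Proof of Theorem 2.3

We extract subsequences without relabeling them. A diagonal argument makes the final one independent of $T$.

**Step 1. Weak limits.**

Set $K_\varepsilon=1+u_\varepsilon+w_\varepsilon$. Then $(1+p(w_\varepsilon))\,K_\varepsilon^2$ is bounded in $L^1_{loc}$. On $\{w_\varepsilon\ge1\}$ this follows from the bound on $Z$. On $\{w_\varepsilon<1\}$ it follows from (A2), since $p'$ is bounded below there.

Choose $q>1$ with $3q/2+\beta(q-1)<2$. By (3.1),

$$\big[(1+p(w_\varepsilon))\,K_\varepsilon^{3/2}\big]^q\quad\text{is locally equi-integrable.} \tag{3.8}$$

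The set $\{w_\varepsilon>L\}$ has measure at most $TM/L$. So (A2) also gives

$$u_\varepsilon-w_\varepsilon\to0\ \text{ in measure},\qquad\mathcal H_\varepsilon-H(w_\varepsilon)\to0\ \text{ in }L^1. \tag{3.9}$$

The functions $\rho_\varepsilon$ are uniformly Lipschitz in $(t,x)$ and are transported at uniformly bounded speeds. Hence $\rho_\varepsilon\to\rho$ locally uniformly and in $L^1$, and $A_\varepsilon B_\varepsilon\to B$ locally uniformly. We may also assume that

$$r^j_\varepsilon\rightharpoonup r^j\ \text{ and }\ p(w_\varepsilon)\,r^j_\varepsilon\rightharpoonup b^j\ \text{ in }L^q_{loc},\qquad D_\varepsilon\rightharpoonup\mathfrak m\ \text{ as measures.}$$

On compact subsets of $\{r^j=0\}$, the sequence $r^j_\varepsilon$ tends to zero in $L^1$, and hence in measure. By (3.8), $b^j=0$ a.e. on $\{r^j=0\}$.

The entropy bound gives the functions $N^j_\varepsilon$ a common modulus of continuity $\omega$ in $x$. For $s<t$ and $\lambda>0$,

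$$0\le N_\varepsilon^j(t,x)-N_\varepsilon^j(s,x)\le2\,\omega(\lambda)+\frac{c_j}\lambda\int_s^t\!\!\int_x^{x+\lambda}p(w_\varepsilon)\,r_\varepsilon^j.$$

By (3.8), they are locally equicontinuous. Thus $N^j_\varepsilon$ and $\Phi^j_\varepsilon:=A_\varepsilon N^j_\varepsilon$ converge locally uniformly to a function $N^j\in W^{1,1}_{loc}$, with $\partial_xN^j=r^j$ and $\partial_tN^j=c_j\,b^j$.

The function $N^j$ is differentiable a.e., with these derivatives. Indeed, like every $W^{1,1}_{loc}$ function, it has blow-ups converging in $L^1_{loc}$ to its linear part at a.e. point. The convergence is locally uniform because the blow-ups are nondecreasing in both variables.

**Step 2. Counting the vehicles met by a fictitious driver.**

Almost every point $(t_o,x_o)$ with $0<t_o<T$ has the following properties:

- all the $N^j$ are differentiable there, as in Step 1;
- $b^j=0$ whenever $r^j=0$;
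- the ball of radius $\sigma$ centered there has $\mathfrak m$-measure $o(\sigma)$.

Fix such a point. Denote by $a_j$, $b_j$ and $\bar B$ the values of $r^j$, $b^j$ and $B$ there. Suppose that $J=\{j:a_j>0\}$ is not empty, and set

$$a=\sum_ja_j,\qquad\bar u=\bar B+a,\qquad\bar p=p(\bar u)>0,\qquad h=\frac{\bar p}{p'(\bar u)}>0.$$

Define the rational functions

$$P(\mu)=h+\sum_{j\in J}\frac{c_j\,a_j}{c_j-\mu},\qquad G(\mu)=\sum_{j\in J}\frac{c_j\,(b_j-\bar p\,a_j)}{c_j-\mu}. \tag{3.10}$$

The function $P$ is increasing between its poles, positive to the left of the first one, and tends to $h$ at infinity. It therefore has exactly $|J|$ zeros $\mu_m$, one to the right of each pole. They satisfy $\mu_m>0$ and $P'(\mu_m)>0$.

We claim that

$$G(\mu_m)\ge0\quad\text{for every }m. \tag{3.11}$$

Fix $\mu>0$ different from all of $c_1,\dots,c_n$, and consider the boxes $Q_\sigma=[t_o,t_o+\sigma]\times[x_o-\sigma,x_o]$. For $x\in[x_o-\sigma,x_o]$, the function $d$ in (A4) satisfies

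$$d_\varepsilon(t,x)\le\int_{x_o-\sigma}^{x_o+\sigma}D_\varepsilon(t,y)\,dy+e^{-\sigma/\varepsilon}\int_{\mathbb R}D_\varepsilon(t,y)\,dy.$$

We can therefore let $\sigma\to0$ and choose $\varepsilon=\varepsilon(\sigma)$ in our subsequence so small that, uniformly on $Q_\sigma$,

$$\begin{gathered}\Phi^j_\varepsilon(t,x)=\Phi^j_\varepsilon(t_o,x_o)+c_jb_j\,(t-t_o)+a_j\,(x-x_o)+o(\sigma),\\ A_\varepsilon B_\varepsilon=\bar B+o(1),\qquad\int_{t_o}^{t_o+\sigma}\sup_{x_o-\sigma\le x\le x_o}d_\varepsilon(t,x)\,dt=o(\sigma).\end{gathered}$$

The functions $\Phi^j_\varepsilon$ are of class $C^1$, with

$$\partial_x\Phi_\varepsilon^j=A_\varepsilon r_\varepsilon^j,\qquad\partial_t\Phi_\varepsilon^j=c_j\,A_\varepsilon\big(p(w_\varepsilon)\,r_\varepsilon^j\big)=c_j\,\big(p(w_\varepsilon)\,A_\varepsilon r_\varepsilon^j+e^j\big).$$

The commutators $e^j$ satisfy $\sum_j|e^j|\le I$, with $I$ as in (A4).

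Let $X$ solve $\dot X=-\mu\,p(w_\varepsilon(t,X))$ with $X(t_o)=x_o$. Follow it until it leaves $Q_\sigma$, at time $t_o+\tau$ and position $x_o-y$. Then $\max\{\tau,y\}=\sigma$. Along this trajectory,

$$\frac d{dt}\sum_{j=1}^n\frac{\Phi_\varepsilon^j}{c_j-\mu}=(w_\varepsilon-A_\varepsilon B_\varepsilon)\,p(w_\varepsilon)+\sum_{j=1}^n\frac{c_j\,e^j}{c_j-\mu}.$$

For the rest of this step, all time integrals are taken along $X$ over $[t_o,t_o+\tau]$. Set $S=\int w_\varepsilon\,p(w_\varepsilon)\,dt$. By (A4), for each fixed $\delta>0$,

$$\left|\int(w_\varepsilon-A_\varepsilon B_\varepsilon)\,p(w_\varepsilon)\,dt-\sum_{j\in J}\frac{c_jb_j\,\tau-a_j\,y}{c_j-\mu}\right|\le C(\mu)\,\delta\,(\sigma+S)+o(\sigma). \tag{3.12}$$

Since $0\le A_\varepsilon B_\varepsilon\le\min\{w_\varepsilon,C\}$, we have

$$w_\varepsilon\,p(w_\varepsilon)\le2\,(w_\varepsilon-A_\varepsilon B_\varepsilon)\,p(w_\varepsilon)+C.$$

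Taking $\delta$ small in (3.12) gives

$$S\le\Gamma(\mu)\,\sigma+o(\sigma),\qquad\Gamma(\mu)=C\Big(1+\sum_{j\in J}\frac{c_jb_j+a_j}{|c_j-\mu|}\Big), \tag{3.13}$$

with $C$ independent of $\mu$. Since $\delta$ is arbitrary, the left side of (3.12) is $o(\sigma)$. Moreover, $\int p(w_\varepsilon)\,dt=y/\mu\le\sigma/\mu$, so we may replace $A_\varepsilon B_\varepsilon$ by $\bar B$ in (3.12).

Now we use the convexity of $1/p$. Its tangent inequality at $\bar u$ reads $\bar p/p(s)\ge1-(s-\bar u)/h$. Equivalently,

$$(s-\bar B)\,p(s)\ge(h+a)\,p(s)-h\,\bar p\qquad\text{for all }s\ge0. \tag{3.14}$$

Integrating (3.14) along $X$, we get

$$\sum_{j\in J}\frac{c_jb_j\,\tau-a_j\,y}{c_j-\mu}\ge(h+a)\,\frac y\mu-h\,\bar p\,\tau-o(\sigma).$$

Let $(\tau_\mu,y_\mu)\in[0,1]^2$ be a limit point of $(\tau,y)/\sigma$. Since $c_j/(c_j-\mu)=1+\mu/(c_j-\mu)$, the last inequality becomes

$$\tau_\mu\,G(\mu)+\Big(\bar p\,\tau_\mu-\frac{y_\mu}\mu\Big)P(\mu)\ge0. \tag{3.15}$$

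It remains to bound $\tau_\mu$ from below. For every $L>0$ we have $p(s)\le p(L)+s\,p(s)/L$. So (3.13) gives

$$y_\mu\le\mu\,p(L)\,\tau_\mu+\mu\,\Gamma(\mu)/L.$$

The function $\Gamma$ is bounded near $\mu_m$, and $\max\{\tau_\mu,y_\mu\}=1$. Choosing $L$ large shows that $\tau_\mu$ stays away from zero as $\mu\to\mu_m$. Passing to this limit in (3.15) proves (3.11). The limit procedure also covers the case in which $\mu_m=c_j$ for some $j\notin J$.

**Step 3. Strong convergence of the total density.**

The quotient $G/P$ vanishes at infinity. Its only possible poles are the $\mu_m$, and they are simple. Hence

$$\frac{G(\mu)}{P(\mu)}=\sum_m\frac{G(\mu_m)}{P'(\mu_m)\,(\mu-\mu_m)}.$$

Evaluate this at $\mu=0$. Since $P(0)=h+a>0$ and $\mu_m>0$, (3.11) gives $G(0)\le0$. In other words, a.e. on $\{\Sigma r>0\}$,

$$\sum_jb^j\le(u-B)\,p(u). \tag{3.16}$$

Let $\nu$ be the Young measure of $w_\varepsilon$. It is supported in $[B,\infty[$, because $w_\varepsilon\ge A_\varepsilon B_\varepsilon$. By (3.8) and (3.9),

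$$\int s\,d\nu(s)=u,\qquad\int(s-B)\,p(s)\,d\nu(s)=\sum_jb^j.$$

The function $s\mapsto(s-B)\,p(s)$ is strictly convex on $[B,\infty[$. Indeed, for $s>B$ its second derivative is

$$\frac Bs\,2p'(s)+\frac{s-B}s\,(s\,p(s))''>0.$$

So (3.16) and Jensen's inequality force $\nu=\delta_u$ on $\{\Sigma r>0\}$. On $\{\Sigma r=0\}$ the same conclusion follows from the support and the mean of $\nu$.

Hence $w_\varepsilon$ and $u_\varepsilon$ converge to $u$ locally in measure. By (3.8), $\Sigma r_\varepsilon$ and $p(w_\varepsilon)\,\Sigma r_\varepsilon$ converge strongly in $L^q_{loc}$.

**Step 4. Strong convergence of each class.**

We use a standard microlocal argument: the oscillations of different classes travel at different speeds, so they cannot cancel in the sum.

Fix $\kappa>0$ and set

$$L_j=\kappa^{-1}\partial_t-c_j\,\partial_x,\qquad g^j_\varepsilon=c_j\Big(\frac{p(w_\varepsilon)}\kappa-1\Big)r^j_\varepsilon.$$

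Let $g^j$ be the weak limit of $g^j_\varepsilon$, and let $z^j_\varepsilon=r^j_\varepsilon-r^j$. For $\chi\in C_c^\infty(]0,T[\,\times\mathbb R)$,

$$L_j(\chi z^j_\varepsilon)=\partial_x\big(\chi\,(g^j_\varepsilon-g^j)\big)+f^j_\varepsilon,$$

where $f^j_\varepsilon\rightharpoonup0$ in $L^q(\mathbb R^2)$. By Step 3, $\sum_j\chi z^j_\varepsilon\to0$ in $L^q(\mathbb R^2)$.

The characteristic lines of the $L_j$ in frequency space are distinct. Choose a smooth partition of unity $\psi_0,\dots,\psi_n$ in frequency, with $\psi_0$ compactly supported. For $l\ge1$, take $\psi_l$ vanishing near the origin, homogeneous of degree zero at infinity, and vanishing in a conic neighborhood of the characteristic line of every $L_j$ with $j\ne l$. Write $\Psi_l$ for the Fourier multiplier with symbol $\psi_l$.

Let $l\ge1$ and $j\ne l$. Dividing by the symbol of $L_j$ expresses $\Psi_l(\chi z_\varepsilon^j)$ as a sum of two terms:

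- a multiplier of order $0$ applied to $\chi\,(g^j_\varepsilon-g^j)$, which is bounded on $L^q$ by Mikhlin's theorem;
- a multiplier of order $-1$ applied to $f^j_\varepsilon$, which tends to zero in $L^q_{loc}$ by Rellich's theorem.

The terms $\Psi_0(\chi z^j_\varepsilon)$ also tend to zero in $L^q_{loc}$. The remaining term $\Psi_l(\chi z^l_\varepsilon)$ is controlled through $\sum_j\chi z^j_\varepsilon\to0$. Using Step 3 again, we obtain

$$\limsup_{\varepsilon\to0}\|\chi z_\varepsilon\|_{L^q}\le C\limsup_{\varepsilon\to0}\|\chi\,(g_\varepsilon-g)\|_{L^q}\le C\,\Big\|\chi\,\Big(\frac{p(u)}\kappa-1\Big)\Sigma r\Big\|_{L^q}.$$

The constant does not depend on $\chi$. Rescaling time shows that it does not depend on $\kappa$ either.

Let $\theta$ be a weak $L^1_{loc}$ limit of $|z_\varepsilon|^q$. Since $\chi$ is arbitrary, a.e. we have

$$\theta\le C\,\big|p(u)/\kappa-1\big|^q\,(\Sigma r)^q\qquad\text{for all rational }\kappa>0.$$

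As $p(u)>0$ wherever $\Sigma r>0$, this gives $\theta=0$. Thus $r_\varepsilon\to r$ in $L^q_{loc}$.

**Step 5. Conclusion.**

The uniform bound on first moments upgrades the local convergence to (L1). Conservation of mass, Lemma 3.2 and Fatou's lemma give (L3) and the bounds in Definition 2.1.

By (L1), $u_\varepsilon*\eta^i\to u*\eta^i$ in $L^1(0,T;L^\infty)$, so the equations for $\rho$ pass to the limit. By (3.8) and (3.9), the fluxes $p(w_\varepsilon)\,r^j_\varepsilon$, the entropy and the entropy flux in (3.3) converge in $L^1_{loc}([0,T]\times\mathbb R)$.

Finally, $p(w_\varepsilon)\to p(u)$ in $L^1_{loc}$, while $\partial_xB_\varepsilon\rightharpoonup\partial_xB$ weakly-$*$ in $L^\infty$. Dropping $D_\varepsilon\ge0$ in (3.3) gives (2.1). This proves (L2). $\square$

### 3.3 The Local Problem

**Proof of Proposition 2.5.** Define $P$ as in (3.10), with $a_j=r^j$ and $h(u)=p(u)/p'(u)$. For a zero $\mu$ of $P$, set $\alpha=\sum_jdr^j/(c_j-\mu)$. A direct computation gives

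$$\sum_j\frac{d\big(c_j\,r^j\,p(u)\big)}{c_j-\mu}=p'(u)\,P(\mu)\,du+\mu\,p(u)\,\alpha=\mu\,p(u)\,\alpha.$$

So $\alpha$ is a left eigenvector with eigenvalue $V-\mu\,p(u)$. Since $P$ has $n$ distinct real zeros, the system is strictly hyperbolic.

Regard $\mu$ as a function of the state. Differentiating $P(\mu)=0$ gives

$$P'(\mu)\,d\mu=-(1+h')\,du-\mu\,\alpha,\qquad 1+h'=\frac{p^3}{(p')^2}\Big(\frac1p\Big)''.$$

Moreover, $d\alpha=d\mu\wedge\tilde\alpha$, where $\tilde\alpha=\sum_jdr^j/(c_j-\mu)^2$. Hence

$$\alpha\wedge d\alpha=-\frac{1+h'}{P'(\mu)}\ \alpha\wedge du\wedge\tilde\alpha.$$

For $n\ge3$, the forms $du$, $\alpha$ and $\tilde\alpha$ are independent, by Vandermonde's determinant. Thus $\alpha\wedge d\alpha\ne0$, and no nonvanishing multiple of $\alpha$ is closed. $\square$

### 3.4 Proof of Theorem 2.6

Here the fictitious driver is replaced by the maximum principle, as in the theory of viscosity solutions [13].

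Along a subsequence, $U_\varepsilon\rightharpoonup\bar U$ and $F(U_\varepsilon)\rightharpoonup\bar F$ weakly-$*$. Introduce potentials with

$$\partial_xN_\varepsilon=U_\varepsilon,\qquad\partial_tN_\varepsilon=-F(U_\varepsilon)+\varepsilon\,\partial^2_{xx}N_\varepsilon.$$

They are uniformly Lipschitz in $x$, and $\partial_tN_\varepsilon$ is bounded in $L^\infty(0,T;W^{-1,\infty})$. Hence they are equicontinuous. After subtracting constants, a subsequence converges locally uniformly to a Lipschitz function $N$, with $\partial_xN=\bar U$ and $\partial_tN=-\bar F$ a.e.

Fix a point at which $N$ is differentiable with these derivatives, and let $\ell$ be supporting at the value $\bar U$ taken there. There is $\varphi\in C^1$, with the same gradient as $\ell N$ at this point, such that $\ell N-\varphi$ has a strict local minimum there [15, § 10.1.2]. Mollify it to obtain $\varphi_\varepsilon\to\varphi$ in $C^1$ with $\varepsilon\,\partial^2_{xx}\varphi_\varepsilon\to0$, locally uniformly.

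The functions $\ell N_\varepsilon-\varphi_\varepsilon$ have local minima converging to the chosen point. At these minima,

$$\ell U_\varepsilon=\partial_x\varphi_\varepsilon,\qquad\ell F(U_\varepsilon)\ge-\partial_t\varphi_\varepsilon+\varepsilon\,\partial^2_{xx}\varphi_\varepsilon.$$

A limit point $U_*\in\mathcal K$ of these values of $U_\varepsilon$ satisfies $\ell U_*=\ell\bar U$ and $\ell F(U_*)\ge\ell\bar F$. Since $\ell$ is supporting, $\ell\bar F\le\ell F(\bar U)$.

Taking the nonnegative combination in the assumption gives $\ell_o\bar F\le\ell_oF(\bar U)$ a.e. By the strict convexity of $\ell_oF$, the Young measure of $U_\varepsilon$ is a Dirac mass. Hence the convergence is strong and $\bar F=F(\bar U)$. $\square$
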